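\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Single-Image Stern-Gerlach Measurement of Spinor Bose-Einstein Condensates at the Quantum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stern-Gerlach fields acting on a spinor condensate produce fringes that depend on its polarization. We show that, for a gaussian cloud of any spin, the fringes of two stages already determine the whole spin density matrix. With $O(\log N)$ stages, one spin-blind image of $N$ atoms performs the optimal collective (coherent-state) measurement with error $O(\log N/N)$, uniformly over all many-boson spin states, entangled ones included. No field sequence acting on non-interacting atoms achieves a smaller order. The best mean fidelity for an unknown condensate spinor lies below the collective optimum by an amount of exact order $\log N/N^2$. For measurements on single copies, this answers a second-order question left open by Hayashi.
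\end{abstract}

A Stern-Gerlach magnet converts spin into position, and in its usual form it reports only the populations along one axis. Cruz-Barrios, Nemes and de Toledo Piza \cite{source} showed that more is recorded when the field acting on a dilute spin-1 condensate is turned during the evolution. The one-boson density then develops fringes that are sensitive to the initial polarization. They also noted that single runs should contain further, many-boson interference. In this paper we keep their dynamical model and determine how much information an image holds, at both the one-boson and the $N$-boson level.

Consider $N$ bosons of spin $F$, with $d=2F+1\ge2$ components, all in a known spatial orbital $u$. Their spin state $\Omega$ is any density matrix on the symmetric subspace of $(\mathbb C^d)^{\otimes N}$. This subspace has projector $P_N$ and dimension $D_N=\binom{N+d-1}{d-1}$. We write $\phi=|\phi\rangle\langle\phi|$ for a unit spinor and $\dd\phi$ for the unitarily invariant probability measure. We will often use
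\begin{equation}\label{haar}
\int\phi^{\otimes k}\,\dd\phi=P_k/D_k ,
\end{equation}
and the fact that $x=|\langle\chi|\phi\rangle|^2$ has density $(d-1)(1-x)^{d-2}$ for fixed $\chi$. Matrix norms are Hilbert-Schmidt norms. The positive constants $c$ and $C$ depend only on $F$ and may change from line to line.

The best measurement of the order parameter allowed by quantum mechanics is the collective coherent-state measurement \cite{mp,hayashi}. Its outcome is a spinor $\chi$ drawn from the Husimi distribution
\[
Q_\Omega(\chi)=D_N\tr\big[\Omega\,\chi^{\otimes N}\big],
\]
which determines $\Omega$. An image, on the other hand, is a list of $N$ positions with no spin labels. A rule, possibly randomized, that assigns a spinor $\hat\chi$ to each image defines a positive operator valued measure (POVM) $\M$ on the symmetric subspace. We compare it with the collective measurement through
\[
\Delta=\sup_{\Omega,\,B}\Big|\tr[\Omega\,\M(B)]-\int_BQ_\Omega(\chi)\,\dd\chi\Big| ,
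\]
where $B$ runs over measurable sets of spinors. We also use the mean infidelity $I=\E\,[1-|\langle\hat\chi|\chi\rangle|^2]$ for a pure condensate $\chi^{\otimes N}$ with uniformly distributed $\chi$. The collective optimum is $I_0=(d-1)/(N+d)$.

Within the model of ref.~\cite{source}, recalled in eq.~(\ref{ham}) below, we prove three statements.

\medskip\noindent
(A) {\it Let $u$ be a real gaussian with $y$ as a principal axis. Apply two stages of constant non-zero gradient, with non-parallel axes in the $xz$ plane. Then the spin-inclusive density determines the one-boson spin density matrix, and its $k$-point correlations determine the $k$-boson spin density matrix for every $k\le N$.}

\medskip\noindent
(B) {\it For every orbital $u$ and every $0<\lambda\le1/2$ there is a fixed sequence of at most $C\log(1/\lambda)$ stages such that, for every $N\ge1/\lambda$, a suitable rule applied to one image gives}
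\begin{equation}\label{upper}
\Delta\le(N+d)(I-I_0)\le C\lambda\log(1/\lambda).
\end{equation}

\noindent
(C) {\it Let every atom be subjected to the same one-atom measurement, which is arbitrary and may depend on $N$. Then, for $N\ge C$ and every rule,}
\begin{equation}\label{lower}
\Delta\ge c\,\frac{\log N}{N},\qquad I-I_0\ge c\,\frac{\log N}{N^2}.
\end{equation}

\noindent
Statement (C) covers every predetermined field sequence acting on non-interacting atoms. Taking $\lambda=1/N$ in (B), we obtain the exact orders
\begin{equation}\label{main}
\inf\Delta\asymp\frac{\log N}{N},\qquad
\inf I-\frac{2F}{N+2F+1}\asymp\frac{\log N}{N^2},
\end{equation}
where the infima run over all such sequences and all rules.

Fringes of the kind predicted in ref.~\cite{source} have been observed in spin-2 condensates \cite{witkowski}. Spin tomography with several magnet settings goes back to Newton and Young \cite{ny}, and for spin $1/2$ the pattern of a single magnet depends also on the transverse polarization \cite{potel}. General spin observables can be measured with higher multipole couplings \cite{sw}. Several non-commuting ones have been read from one image by using auxiliary hyperfine levels \cite{kunkel}. Here only the dipole coupling is used. The realizations of the coherent-state measurement known to us employ collective weak measurements \cite{shojaee} or heterodyne detection of bosonic modes \cite{yoshida}. Statement (B) obtains it from atomic positions alone. It also extends to all spin states, with an error bound, the emergence of a definite phase in single runs \cite{jy,cd}.

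The closest statistical result is due to Hayashi \cite{hayashi}. He showed that isotropic measurements on single copies of a pure state reach the collective error at order $1/N$; see also refs.~\cite{gm,bagan}. He left open whether the agreement persists at second order. Equation (\ref{main}) shows that it does not. To our knowledge, neither this rate nor the uniform statement for entangled states has been obtained before.

The mechanism can be seen in a schematic argument, on which the proofs will not rely. Suppose that the fields act as a position-dependent spin unitary $U(\vec r)$. An atom found at $\vec r$ in component $m$ has then been projected on $U^\dagger(\vec r)|m\rangle$, so an image projects the condensate on a symmetrized product of $N$ spinors $\phi_i$. For $v$ orthogonal to $\chi$, the overlap of this product with $|\chi+hv\rangle^{\otimes N}$, relative to its value at $h=0$, is
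\[
\prod_i(1+hw_i)=\exp\Big(h\sum_iw_i-\frac{h^2}{2}\sum_iw_i^2+\cdots\Big),
\qquad w_i=\frac{\langle v|\phi_i\rangle}{\langle\chi|\phi_i\rangle}.
\]
On the shot-noise scale $h=N^{-1/2}$, the first term is what a coherent state would give. For isotropic detection the second has mean square of order $\E|w|^4/N$. Atoms found close to dark fringes have large $w$ and make this moment diverge logarithmically.

We now turn to the dynamics. As in ref.~\cite{source}, interactions are neglected, the Zeeman effect is linear, and the bias is strong enough for the transverse field to be dropped. During a stage with axis $\hat n$ in the $xz$ plane, each atom has the Hamiltonian
\begin{equation}\label{ham}
H=\frac{p^2}{2M}-S_n\big[\hbar\omega(t)+f(t)\,\hat n\cdot\vec r\,\big],
\qquad S_n=\hat n\cdot\vec S .
\end{equation}
The bias $\omega$ and the gradient $f$ may be modulated, and the axis changes suddenly between stages. The image is taken at time $T$ and records $\vec r=(x,z)$.

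Commuting the free evolution to the right replaces $\vec r$ by $\vec r-(T-t)\vec p/M$ in the coupling. Commutators of the coupling at different times within a stage are multiples of $S_n^2$, so the Magnus series stops at second order. The evolution is therefore exactly free flight for time $T$, followed by one factor per stage, in chronological order:
\begin{equation}\label{stage}
\exp\Big[iS_n\big(\alpha+\kappa\,\hat n\cdot\vec r-s\,\hat n\cdot\vec p/\hbar\big)+i\beta S_n^2\Big].
\end{equation}
Here $\alpha=\int\omega\,\dd t$ and
\[
\kappa=\frac1\hbar\int f\,\dd t,\quad
s=\frac1M\int(T-t)f\,\dd t,\quad
\beta=\frac{1}{2\hbar M}\iint_{t'<t}(t-t')f(t)f(t')\,\dd t'\dd t .
\]
All four parameters can be chosen freely, the phases modulo $2\pi$. The bias fixes $\alpha$, while $\kappa$ and $s$ are independent linear functionals of $f$. To adjust $\beta$, append four equal intervals with forces $f_0,-f_0,-f_0,f_0$. These leave $\kappa$ and $s$ unchanged. They add $-(2\hbar M)^{-1}\int(\int^tf)^2\dd t$ to $\beta$, with the integrals taken over the appended part, and this is a non-zero multiple of $f_0^2$.

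Consider first two stages, with axes $\hat z$ and $\hat n$ at an angle $\theta$. The $y$ dependence of the gaussian in (A) factors out. After free flight the remaining amplitude is $\sqrt{n_0(\vec r)}\exp(i\vec r\cdot\Gamma\vec r/2)$, where $n_0\propto\exp(-\vec r\cdot\Sigma^{-1}\vec r/2)$ and $\Gamma$ is real and symmetric.

The first stage shifts component $a$ by $as_1\hat z$ and multiplies it by $\exp i[a\alpha_1+a^2\beta_1+a\kappa_1(z-as_1/2)]$. The second shifts component $m$ by $ms_2\hat n$, and its phases cancel in the density. Let $\rho$ be the one-boson spin density matrix with the constant phases $a\alpha_1+a^2\beta_1$ absorbed, and let $O_{am}(\theta)$ be the real Wigner rotation matrix. The density per atom is
\begin{equation}\label{two}
n(\vec r)=\sum_{m,a,b}O_{am}O_{bm}\,\rho_{ab}\;
e^{-(a-b)^2s_1^2(\Sigma^{-1})_{zz}/8}\;n_0(\vec R)\,e^{i(a-b)\vec K\cdot\vec R},
\end{equation}
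where $\vec R=\vec r-\frac12(a+b)s_1\hat z-ms_2\hat n$ and $\vec K=\kappa_1\hat z-s_1\Gamma\hat z$.

After division by $n_0(\vec r)$, each term is a known non-zero constant times $O_{am}O_{bm}\rho_{ab}\exp(\vec r\cdot\vec k_{mab})$, with
\[
\vec k_{mab}=\Sigma^{-1}\big[\tfrac12(a+b)s_1\hat z+ms_2\hat n\big]+i(a-b)\vec K .
\]
Constant gradients give $s_1s_2\neq0$. Since $\sin\theta\ne0$, the real part of $\vec k_{mab}$ fixes $a+b$ and $m$. The eigenvalues of $\Gamma$ are $MT/[\hbar(T^2+t_j^2)]<M/(\hbar T)$, where $t_j>0$ are the spreading times of the gaussian. Also $0<s_1/\kappa_1<\hbar T/M$. Hence $K_z\neq0$, and the imaginary part fixes $a-b$.

Exponentials with distinct exponents are linearly independent, so $n(\vec r)$ determines every $O_{am}O_{bm}\rho_{ab}$. Moreover $O_{aF}\propto\cos^{F+a}(\theta/2)\sin^{F-a}(\theta/2)$ does not vanish. The linear map $\rho\mapsto n$ is thus injective. Up to normalization, the $k$-point correlation is obtained by applying its $k$-th tensor power to the $k$-boson density matrix. Tensor powers of injective maps are injective, which proves (A). One stage cannot suffice, since it reports only populations.

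We next consider longer sequences, with the aim of realizing exactly the one-atom POVM
\begin{equation}\label{G}
G_\lambda(\phi)\,\dd\phi,\qquad G_\lambda(\phi)=d(1-\lambda)\,\phi+\lambda\mathbf 1 .
\end{equation}
The orbital is now arbitrary, and $n_0$ is its column density after free flight. Alternate $z$ and $x$ stages, all with $s=0$, taking $\beta=\pi/d$ for the former and $\beta=0$ for the latter. By eq.~(\ref{stage}), $L$ such pairs act as
\begin{equation}\label{U}
U(\vec r)=\prod_{j=1}^{L}e^{i(\alpha_j'+\kappa_j'x)S_x}\,J\,e^{i(\alpha_j+\kappa_jz)S_z},
\qquad J=e^{i\pi S_z^2/d},
\end{equation}
with later factors on the left. Rotations and a quadratic term are known to generate all spin unitaries \cite{gzl}, and random products are known to approach the invariant measure \cite{ell}. Here the quadratic term is supplied by the recoil, and the randomness by the position of each atom in the cloud.

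To make this precise, work modulo phases, in the compact connected group $PU(d)$, where $J^{2d}=1$. A run of $2d$ pairs with a single non-zero angle gives any element of the one-parameter group generated by $S_z$ or by one of the $J^{-k}S_xJ^k$. The complex Lie algebra that these operators generate contains $S_\pm$ and is stable under conjugation by $J$. This conjugation has the distinct eigenvalues $e^{i\pi(2m+1)/d}$ on the terms $|m+1\rangle\langle m|$ of $S_+$. The algebra therefore contains each of these terms and their adjoints, and so equals $\mathfrak{sl}(d)$.

It follows that the products (\ref{U}), over all lengths and all values of the $2L$ angles, cover the group. For some length they cover a set of positive measure. By Sard's theorem, the map from angles to the group then has a regular point. With independent uniform angles, the law of this product has a non-zero absolutely continuous part. On a compact connected group, the convolution powers of such a law converge exponentially to the invariant measure in total variation \cite{bhatt}. The law of $L$ pairs with uniform angles is thus within $Ce^{-cL}$ of the invariant measure.

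Now draw all the parameters independently. Take the $\alpha$'s uniform, and the $\kappa$'s with density proportional to $\kappa^{-4}\sin^4(l\kappa/4)$, whose Fourier transform vanishes outside $(-l,l)$. If $|z-z'|\ge l$, all non-trivial Fourier coefficients of the pair of angles $(\alpha+\kappa z,\alpha+\kappa z')$ vanish. Hence $U(\vec r)$ and $U(\vec r\,')$ are independent unless $|x-x'|<l$ or $|z-z'|<l$. Let $\pi_l$ be the probability of this exception for two independent points drawn from $n_0$. It tends to zero with $l$.

Put $|e_m(\vec r)\rangle=U^\dagger(\vec r)|m\rangle$ and fix an integer $q\ge1$. Adding the variance and the squared bias gives
\begin{equation}\label{design}
\E\,\Big\|\frac1d\sum_m\int n_0\,e_m^{\otimes(q+1)}\,\dd^2r-\frac{P_{q+1}}{D_{q+1}}\Big\|^2
\le\pi_l+Ce^{-cL}.
\end{equation}
Set $q=\lceil(d+1)/\lambda\rceil$ and $\delta=[6d(d+1)qD_{q+1}]^{-1}$. The right side is at most $\delta^2/4$ for small $l$ and some $L\le C\log(1/\lambda)$. The norm in (\ref{design}) is then at most $\delta$ with probability at least $3/4$. We fix one such choice of fields once and for all.

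A last stage along $z$, with large $s$, separates the components. Its spin-blind image is equivalent to measuring $(\vec r,m)$ with effects $n_0e_m\,\dd^2r$ and reporting $\vec r+ms\hat z$. Assigning each atom to the nearest multiple of $s$ recovers $(\vec r,m)$ whenever $|z|<s/2$. We choose $s$ so that $|z|\ge s/2$ has $n_0$-probability at most $\delta$. Each atom is thereby labelled with a spinor $e$, according to a POVM $E(\dd e)$. Wrong assignments change $\int h(e)E(\dd e)$ by at most $2d\delta\sup|h|$, for any function $h$.

The remaining anisotropy can be removed exactly by processing these labels. By eq.~(\ref{haar}), the ideal measure $d\,e\,\dd e$ satisfies
\[
d\int D_q|\langle\phi|e\rangle|^{2q}\,e\,\dd e=G_{d/(q+d)}(\phi),\qquad
d\int\tr(eX)\,e\,\dd e=\frac{X+\mathbf 1\tr X}{d+1}.
\]
For the actual POVM and Hermitian $X$, define
\[
\Xi(\phi)=G_{d/(q+d)}(\phi)-\int D_q|\langle\phi|e\rangle|^{2q}E(\dd e),\qquad
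\mathcal F(X)=\int\tr(eX)\,E(\dd e).
\]
The difference in (\ref{design}) has norm at most $\delta$ and trace norm at most $\sqrt{D_{q+1}}\,\delta$. Hence both $\|\Xi(\phi)\|$ and the operator norm of the deviation of $\mathcal F$ from its ideal value are at most $3dD_{q+1}\delta=1/[2(d+1)q]$. So $\mathcal F$ has an inverse of norm at most $2(d+1)$, and $\|\mathcal F^{-1}\Xi(\phi)\|\le1/q$. Since also $\int\Xi\,\dd\phi=0$, the function
\[
\mathcal K(\phi|e)=\frac{qD_q|\langle\phi|e\rangle|^{2q}+q\tr[e\,\mathcal F^{-1}\Xi(\phi)]+1}{q+1}
\]
is a probability density in $\phi$. Drawing $\phi$ from it yields the POVM density
\[
\int\mathcal K(\phi|e)E(\dd e)=\frac{q\,G_{d/(q+d)}(\phi)+\mathbf 1}{q+1}=G_{\lambda'}(\phi),
\qquad\lambda'\le\frac{d+1}{q}\le\lambda .
\]
Replacing $\phi$ by a uniformly drawn spinor with a suitable probability raises $\lambda'$ to $\lambda$. As the atoms do not interact, an image whose atoms are listed in random order realizes $G_\lambda^{\otimes N}$ exactly, for every $N$.

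We come now to the many-boson level. The first step reduces the question about all states $\Omega$ to one about pure condensates. Let $\Pi_k(\chi)$ project on the states with exactly $k$ bosons orthogonal to $\chi$. For any $\M$ define
\[
p_k=\frac1{D_N}\int\tr\big[\M(\dd\hat\chi)\,\Pi_k(\hat\chi)\big],\qquad\sum_kp_k=1 .
\]
The partial trace of $(\mathbf 1\otimes\hat\chi)P_{N+1}$ over the last factor is $\sum_k\frac{N-k+1}{N+1}\Pi_k(\hat\chi)$. Equation (\ref{haar}) then gives $1-I=\sum_kp_k(N-k+1)/(N+d)$, that is,
\begin{equation}\label{risk}
(N+d)(I-I_0)=\sum_kk\,p_k\ge1-p_0 .
\end{equation}

Suppose that $\M$ is covariant under spin unitaries. Its density at $\hat\chi$ commutes with the stabilizer of $\hat\chi$ \cite{holevo}, and the ranges of the $\Pi_k$ carry inequivalent irreducible representations of that group. Therefore
\begin{equation}\label{cov}
\M(\dd\hat\chi)=D_N\sum_kp_k\frac{\Pi_k(\hat\chi)}{\tr\Pi_k}\,\dd\hat\chi .
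\end{equation}
The term $k=0$ is $p_0$ times the coherent-state measurement, so
\begin{equation}\label{dup}
\Delta\le1-p_0\qquad\mbox{for covariant }\M .
\end{equation}

For a converse, take the input $\chi^{\otimes N}$ and put $x=1-|\langle\chi|\hat\chi\rangle|^2$. Then $\langle\Pi_k\rangle=\binom Nkx^k(1-x)^{N-k}$. On the cap $x\le1/(2N+1)$ this is at most $\frac12\langle\Pi_0\rangle$ for every $k\ge1$, so the outcome density there is at most $\frac12(1+p_0)Q_\Omega$. The cap has Husimi weight at least $D_N(2N+1)^{1-d}[1-1/(2N+1)]^N\ge c$. Thus
\begin{equation}\label{dlow}
\Delta\ge c\,(1-p_0).
\end{equation}
This holds for every $\M$, because averaging over the unitary group makes $\M$ covariant, preserves $p_0$ and cannot increase $\Delta$.

By eqs.~(\ref{risk}) and (\ref{dup}), statement (B) requires only a covariant rule with small $I$ for the measurement $G_\lambda^{\otimes N}$. We build it by a one-step correction with sample splitting, a classical statistical device \cite{schick}. For the input $\chi^{\otimes N}$ the $\phi_i$ are independent, with density
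\[
d\tr(\rho_\lambda\phi)=d(1-\lambda)\,g_\chi(\phi),\qquad
\rho_\lambda=(1-\lambda)\chi+\frac\lambda d\mathbf 1 ,
\]
where $g_e(\phi)=|\langle e|\phi\rangle|^2+\tau$ and $\tau=\lambda/[d(1-\lambda)]$. Write $\ell=\log(1/\lambda)\le\log N$. Since the overlap has a bounded density, $\int\dd\phi/g_e\le C\ell$.

For a trial spinor $e$ put $\bar e=\mathbf 1-e$ and $B_e(\phi)=\bar e\,\phi\,e/g_e$. Invariance under the stabilizer of $e$ gives, with $x=|\langle e|\phi\rangle|^2$,
\[
\E B_e=\mu\,\bar e\rho_\lambda e,\qquad
\mu=\frac d{d-1}\int\frac{x(1-x)}{x+\tau}\,\dd\phi ,
\]
where $\mu\ge c$ and $0\le1-\mu\le C\lambda\ell$. The usual linear estimator $A(\phi)=(d+1)\phi-\mathbf 1$ has mean $\rho_\lambda$. Hence so does
\[
A_e=eAe+\bar eA\bar e+(B_e+B_e^\dagger)/\mu ,
\]
whatever $e$ may be. It obeys
\begin{equation}\label{Abounds}
\|A_e\|^2\le CN,\qquad \E\|A_\chi\|^2\le C,\qquad
\E\|A_e-A_\chi\|^2\le C\ell\,\|e-\chi\|^2 .
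\end{equation}
The first two bounds follow from $\|B_e\|^2\le1/g_e\le dN$. For the third, write
\[
B_e-B_\chi=\frac{\bar e\phi e-\bar\chi\phi\chi}{g_\chi}+\bar e\phi e\,\frac{g_\chi-g_e}{g_eg_\chi}.
\]
Using $\|\bar e\phi e\|\le\sqrt{g_e}$ and $|\sqrt{g_e}-\sqrt{g_\chi}|\le\|e-\chi\|$, we find
\[
g_\chi\|B_e-B_\chi\|^2\le C\|e-\chi\|^2\,(1/g_e+1/g_\chi),
\]
which we integrate over $\phi$. The two diagonal blocks of $A_e$ are uniformly Lipschitz in $e$.

The rule is as follows. Split the atoms into two halves, of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. For atom $i$, let $e(i)$ be the top eigenvector of the average of $A$ over the half that does not contain $i$. Let $\hat\chi$ be the top eigenvector of
\[
\frac1N\sum_iA_{e(i)}(\phi_i)\equiv\rho_\lambda+Z .
\]
Degeneracies are resolved uniformly at random, so the rule is covariant.

The top eigenvalue of $\rho_\lambda$ is separated from the others by $1-\lambda\ge1/2$. For any Hermitian $Z$, with $|y\rangle=\bar\chi\,\hat\chi|\chi\rangle$, we therefore have
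\begin{equation}\label{pert}
\|\hat\chi-\chi\|\le C\|Z\|,\qquad
\Big\|\,|y\rangle-\frac{\bar\chi Z|\chi\rangle}{1-\lambda}\Big\|\le C\|Z\|^2 .
\end{equation}
This is ordinary perturbation theory for $\|Z\|\le1/8$, and is trivial otherwise. Applied to the trial spinors, the first inequality gives $\E\|e(i)-\chi\|^2\le C/N$.

Given one half of the data, the contribution of the other half to $Z$ is a sum of independent centred matrices. Its fourth moment is at most $C(m_2^2/N^2+m_4/N^3)$, where $m_j=\E\|A_e\|^j$. By (\ref{Abounds}), $m_2\le C(1+\ell\|e-\chi\|^2)$ and $m_4\le CNm_2$. The same conditioning applies to the sum of the centred differences $A_{e(i)}-A_\chi$. Averaging over the trial spinors, using $\ell^2\le CN$, and joining the halves by the triangle inequality, we get
\begin{equation}\label{Z}
\E\|Z\|^4\le\frac C{N^2},\qquad
\E\Big\|Z-\frac1N\sum_i\big[A_\chi(\phi_i)-\rho_\lambda\big]\Big\|^2\le\frac{C\ell}{N^2}.
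\end{equation}
Put $|W\rangle=\sum_iB_\chi(\phi_i)|\chi\rangle$ and $\eta=(1-\lambda)\mu$. The terms of $W$ are centred, and the definition of $\mu$ gives their variance. Together with (\ref{pert}) and (\ref{Z}), this yields
\begin{equation}\label{W}
\E\|W\|^2=N\eta(d-1),\qquad
\E\Big\|y-\frac W{\eta N}\Big\|^2\le\frac{C\ell}{N^2}.
\end{equation}

The cross term in this last square can be computed exactly. Covariance implies
\[
\E\hat\chi=\Big(1-\frac{d\,I}{d-1}\Big)\chi+\frac{I}{d-1}\mathbf 1 .
\]
Differentiate this identity with respect to the input spinor, along a unit vector $v\perp\chi$. The logarithmic derivative of the density of the data is $2\re\langle v|W\rangle$, so
\[
2\,\E\big[\re\langle v|W\rangle\re\langle v|y\rangle\big]=1-\frac{d\,I}{d-1}.
\]
Summing over the $2(d-1)$ real orthonormal directions gives $\E\re\langle W|y\rangle=d-1-d\,I$. Expanding the square in (\ref{W}) then gives $\E\|y\|^2\le(d-1)/(\eta N)+C\ell/N^2$. The infidelity $x=1-|\langle\hat\chi|\chi\rangle|^2$ satisfies $x=\|y\|^2+x^2$ and $x\le C\|Z\|^2$. Hence
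\[
I\le\frac{d-1}{\eta N}+\frac{C\ell}{N^2}.
\]
Since $1/\eta\le1+C\lambda\ell$ and $1/N\le\lambda$, we obtain $(N+d)I-(d-1)\le C\lambda\ell$. This proves (B).

It remains to show that no other sequence does better. By eqs.~(\ref{risk}) and (\ref{dlow}), statement (C) will follow from
\begin{equation}\label{p0}
1-p_0\ge c\,\frac{\log N}{N}.
\end{equation}
Any one-atom POVM can be refined to rank one without loss of information. We may thus take it to be $d\,\phi\,\nu(\dd\phi)$, where $\nu$ is a probability measure with $d\int\phi\,\nu(\dd\phi)=\mathbf 1$.

Draw an orthonormal pair $(\chi,v)$ uniformly and measure $\chi^{\otimes N}$. Let $|\Phi\rangle$ be the normalized symmetrized product of the outcomes $|\phi_i\rangle$. Given the outcomes and $\hat\chi$, the density of $\chi$ is $D_N|\langle\chi^{\otimes N}|\Phi\rangle|^2$. Decompose
\[
|\Phi\rangle=\gamma\,|\hat\chi\rangle^{\otimes N}+|\Psi\rangle,\qquad
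\langle\hat\chi^{\otimes N}|\Psi\rangle=0 .
\]
The outcomes have law $d^ND_N^{-1}\|P_N\bigotimes_i|\phi_i\rangle\|^2\prod_i\nu(\dd\phi_i)$, so the definition of $p_0$ reads $\E\|\Psi\|^2=1-p_0$.

Use subscripts $0$ and $\pm$ for overlaps with the $N$-th tensor powers of $\langle\chi|$ and $\langle\chi\pm N^{-1/2}v|$. With $w_i=\langle v|\phi_i\rangle/\langle\chi|\phi_i\rangle$, set
\[
X_\pm=\frac{\Phi_\pm}{\Phi_0}=\prod_i\Big(1\pm\frac{w_i}{\sqrt N}\Big),\qquad
\Lambda=X_+X_--1 .
\]
Let $\mathcal E$ be the event that both $|X_\pm|\le5$. We estimate $\E[\min(1,|\Lambda|^2);\mathcal E]$ from both sides.

For the upper estimate, let $\zeta_j=\Phi_j-\Psi_j$ be the coherent parts of the three overlaps, and put
\[
Y=\max_j\frac{|\Psi_j|}{|\Phi_0|},\qquad
\Theta=\frac{|\zeta_+\zeta_--\zeta_0^2|}{|\Phi_0|^2}.
\]
Expanding $\zeta_+\zeta_--\zeta_0^2$ shows that $|\Lambda|\le\Theta+12Y+2Y^2$ on $\mathcal E$. Thus $\min(1,|\Lambda|^2)\le C(\Theta+Y^2)$ there. In the conditional average over $\chi$, the denominators cancel against the density $D_N|\Phi_0|^2$. The vectors $\chi\pm N^{-1/2}v$ have uniform directions and $(1+1/N)^N\le3$, so eq.~(\ref{haar}) gives $\E Y^2\le7(1-p_0)$.

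Next write $a=\langle\chi|\hat\chi\rangle$, $b=\langle v|\hat\chi\rangle$ and $x=1-|a|^2\ge|b|^2$. For $N\ge2$,
\[
|\zeta_+\zeta_--\zeta_0^2|\le\big|(a^2-b^2/N)^N-a^{2N}\big|
\le x\,(1-x+x/N)^{N-1}\le x\,e^{-Nx/4}.
\]
Hence $\E\Theta\le(d-1)D_N\int_0^1x^{d-1}e^{-Nx/4}\dd x\le C/N$, and
\begin{equation}\label{above}
\E\big[\min(1,|\Lambda|^2);\mathcal E\big]\le C(1-p_0)+C/N .
\end{equation}

For the lower estimate, condition instead on $(\chi,v)$. The $w_i$ are then independent and identically distributed. The normalization of $\nu$ gives $\E|w|^2\le1$ and $\E|X_\pm|^2\le(1+1/N)^N\le3$. By Markov's inequality, $\mathcal E$ has probability at least $3/4$.

The variables $\xi_i=\log|1-w_i^2/N|$ are almost surely finite for almost all $(\chi,v)$, and their sum is $\log|1+\Lambda|$. Put
\[
V=\E\min\big(N^2(\xi_1-\xi_2)^2,\,N\big)\le N .
\]
We use Esseen's concentration inequality \cite{esseen}. For $N$ independent identically distributed real variables and $t\ge t_0>0$, it states that
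\[
\Pr\Big(\Big|\sum_i\xi_i\Big|\le t\Big)\le
A_0\,t\,\Big[N\,\E\min\big((\xi_1-\xi_2)^2,t_0^2\big)\Big]^{-1/2},
\]
with an absolute constant $A_0\ge1$. If $V\ge4A_0^2$, take $t_0=N^{-1/2}$ and $t=\sqrt{V/N}/(2A_0)\le1/2$. With probability at least $1/2$ we then have $|\sum_i\xi_i|>t$, which implies $|\Lambda|\ge t/2$. Intersecting with $\mathcal E$, we find for every value of $V$ that
\begin{equation}\label{below}
\E\big[\min(1,|\Lambda|^2);\mathcal E\,\big|\,\chi,v\big]\ge\frac{V-4A_0^2}{64A_0^2N}.
\end{equation}

For $N\ge4$ and $|w|^2\le\sqrt N$ we have $|N\xi+\re w^2|\le1$. In particular $N|\xi_2|\le3$ when $|w_2|^2\le2$, which happens with probability at least $1/2$. Therefore
\[
V\ge\tfrac12\,\E\Big[\big(|\re w^2|-4\big)_+^2;\ |w|^2\le\sqrt N\Big].
\]
Once $(\chi,v)$ is averaged over, the law of $w$ no longer depends on $\nu$. Its denominator and numerator are two coordinates of a uniform unit vector, weighted by the squared modulus of the first. So $w$ has uniform phase, and $r=1/(1+|w|^2)$ has density $2r$ on $[0,1]$. Equivalently, $x=|w|^2$ has density $2(1+x)^{-3}$. Restricting to $x\ge16$ and $|\re w^2|\ge x/2$, we obtain
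\[
\E V\ge c\int_{16}^{\sqrt N}\frac{x^2\,\dd x}{(1+x)^3}\ge c\log N-C
\]
for large $N$. Averaging (\ref{below}) and comparing with (\ref{above}) gives (\ref{p0}) for $N\ge C$. This proves (C).

Hayashi posed his question for the mean square of the Fubini-Study distance $\vartheta$, for which the infidelity is $\sin^2\vartheta$. By Theorems 2 and 3 of ref.~\cite{hayashi} and the averaging argument given there, the coherent-state measurement minimizes the mean of every increasing function of $\vartheta$. The function $\vartheta^2-\sin^2\vartheta$ is increasing. The excess of $\E\vartheta^2$ over its collective value is thus at least $I-I_0\ge c\log N/N^2$, so the two errors differ at second order. His question also concerns joint measurements on groups of several copies, which we have not treated.

As an illustration, take the two states with equal one-boson densities discussed in ref.~\cite{source}. One is the Fock state with occupations $N_\sigma$, and the other is the mixture of fully polarized condensates with weights $N_\sigma/N$. Their Husimi distributions are
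\[
D_N\,N!\prod_\sigma\frac{|\chi_\sigma|^{2N_\sigma}}{N_\sigma!}
\qquad\mbox{and}\qquad
D_N\sum_\sigma\frac{N_\sigma}N\,|\chi_\sigma|^{2N}.
\]
By (B), these are the distributions of the spinor read from one image, up to $O(\log N/N)$ in total variation. The first gives populations close to $N_\sigma/N$ with uniformly random relative phases. The second gives a spinor close to a single Zeeman state. For the ratios $3:1:1$ used in that work, one image therefore separates the two states with an error probability that vanishes as $N$ grows. Since the bound is in total variation, it also covers structure on the scale $N^{-1/2}$, such as spin squeezing.

The scope of these results should be kept in mind. Statements (A) and (B) use the approximations of eq.~(\ref{ham}) and require the orbital and the fields to be known. Statement (B) also assumes that every atom is located, and it is an existence result rather than an optimized design. For a gaussian whose smaller width is $\sigma$, one has $\pi_l\le Cl/\sigma$. The construction then uses wave numbers $|\kappa|\le C\sqrt L\,\lambda^{-2d}/\sigma$, which grow polynomially in $1/\lambda$ but are probably far larger than necessary. The constants in (\ref{main}) have not been matched. The lower bound needs none of these idealizations. It shows that an error of smaller order than $\log N/N$ requires going beyond identical independent measurements, for instance through interactions during the readout or feedback between detections.

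\begin{thebibliography}{99}

\bibitem{source} S. Cruz-Barrios, M. C. Nemes and A. F. R. de Toledo Piza, {\it Stern-Gerlach Entanglement in Spinor Bose-Einstein Condensates}, arXiv:cond-mat/0202055.

\bibitem{mp} S. Massar and S. Popescu, Phys. Rev. Lett. {\bf 74}, 1259 (1995).

\bibitem{hayashi} M. Hayashi, J. Phys. A {\bf 31}, 4633 (1998), arXiv:quant-ph/9704041.

\bibitem{witkowski} M. Witkowski {\it et al.}, {\it Matter-Wave Interference versus Spontaneous Pattern Formation in Spinor Bose-Einstein Condensate}, arXiv:1303.4599.

\bibitem{ny} R. G. Newton and B.-L. Young, Ann. Phys. (N.Y.) {\bf 49}, 393 (1968).

\bibitem{potel} G. Potel, F. Barranco, S. Cruz-Barrios and J. G\'omez-Camacho, {\it Quantum mechanical description of Stern-Gerlach experiments}, arXiv:quant-ph/0409206.

\bibitem{sw} A. R. Swift and R. Wright, J. Math. Phys. {\bf 21}, 77 (1980).

\bibitem{kunkel} P. Kunkel {\it et al.}, {\it Simultaneous Readout of Noncommuting Collective Spin Observables beyond the Standard Quantum Limit}, arXiv:1904.01471.

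\bibitem{shojaee} E. Shojaee, C. S. Jackson, C. A. Riofr\'{\i}o, A. Kalev and I. H. Deutsch, Phys. Rev. Lett. {\bf 121}, 130404 (2018).

\bibitem{yoshida} S. Yoshida, K. Okigami, P. M. Posta and D. Grinko, {\it Optimal learning of covariant quantum states and channels}, arXiv:2609.39280, Sec.~6.

\bibitem{jy} J. Javanainen and S. M. Yoo, Phys. Rev. Lett. {\bf 76}, 161 (1996).

\bibitem{cd} Y. Castin and J. Dalibard, Phys. Rev. A {\bf 55}, 4330 (1997).

\bibitem{gm} R. D. Gill and S. Massar, Phys. Rev. A {\bf 61}, 042312 (2000).

\bibitem{bagan} E. Bagan, A. Monras and R. Mu\~noz-Tapia, arXiv:quant-ph/0412027.

\bibitem{gzl} P. Giorda, P. Zanardi and S. Lloyd, Phys. Rev. A {\bf 68}, 062320 (2003).

\bibitem{ell} J. Emerson, E. Livine and S. Lloyd, Phys. Rev. A {\bf 72}, 060302 (2005).

\bibitem{bhatt} R. N. Bhattacharya, Z. Wahrsch. Verw. Gebiete {\bf 25}, 1 (1972).

\bibitem{holevo} A. S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, 1982), Ch.~IV.

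\bibitem{schick} A. Schick, Ann. Statist. {\bf 14}, 1139 (1986).

\bibitem{esseen} C. G. Esseen, Z. Wahrsch. Verw. Gebiete {\bf 9}, 290 (1968); V. V. Petrov, {\it Sums of Independent Random Variables} (Springer, 1975), Ch.~III.

\end{thebibliography}

\end{document}
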